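# Why is the ETH envelope smooth? On rescaling and locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenstate thermalization hypothesis (ETH) postulates a smooth envelope for the off-diagonal matrix elements of local operators. Eccles derived formulas for this envelope by assuming that eigenstate coefficients are independent random variables. We dispense with all assumptions on eigenstates for spin chains whose couplings carry independent, smooth, arbitrarily weak disorder. For every local operator and at every nonzero temperature, we prove that the ensemble-averaged squared envelope has a thermodynamic limit that is infinitely differentiable at nonzero frequency. For typical operators on $n$ sites, we then prove Eccles's narrow-scrambling formula pointwise, with an error bound, down to frequencies $n^{-1/2+\epsilon}$. At infinite temperature we determine the width that his finite-width formula must use and compute the leading correction to it. Finally, we exhibit chains with a provable singularity at zero frequency.

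## I. Introduction

The ETH [1–3] explains thermalization through the matrix elements of observables between energy eigenstates. Its dynamical content lies in an envelope function $f$, which sets the variance of the off-diagonal elements. The hypothesis asserts that this function exists and is smooth, but leaves its form open.

Eccles [4] proposed a form for typical operators on a subsystem. He treated the coupling to the complement as a perturbation that scrambles product eigenstates, and expressed $|f|^2$ through the subsystem density of states and a scrambling profile. The independence of the scrambling coefficients is assumed, the profile is an input, and the error is not estimated. His numerical data also show a peak at zero frequency that the formulas miss.

Here we obtain the envelope directly from the Hamiltonian. Our class of chains includes the chaotic Ising chain of [4] once each coupling is given an arbitrarily small random spread.

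Section II defines the ensemble, and section III reviews earlier work. Section IV proves existence and smoothness of the envelope for every local operator (Theorem 1). Section V proves and corrects the formulas of [4] (Theorem 2). Section VI evaluates the correction for the Ising chain and treats the peak (Theorem 3). Section VII discusses what remains open. Two appendices contain static estimates and a short-time expansion.

## II. The envelope as 'ansatz' and as 'measure'

For $\alpha\neq\gamma$ the ansatz reads
$$
O_{\gamma\alpha}=e^{-S(\bar E)/2}f(\bar E,\omega)R_{\gamma\alpha},\qquad \omega=E_\gamma-E_\alpha, \tag{1}
$$
where $\bar E$ is the mean of the two energies and $R_{\gamma\alpha}$ has unit variance. Our $\omega$ is twice that of [4].

Consider a chain of $q$-dimensional spins. Fix a finite, nonempty list of nonzero Hermitian operators on one site or two adjacent sites. We require each to have vanishing partial trace over any site of its support. Pauli strings of any finite range qualify after grouping sites. Let $P_a$ run over the translates of these operators, and for an interval $\Lambda$ put
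$$
H_\Lambda=\sum_{a:\ \mathrm{supp}P_a\subset\Lambda}J_aP_a . \tag{2}
$$

**Assumption.** The $J_a$ are independent. Each has a compactly supported $C^\infty$ density $p_a$, which is the same for translates of the same operator.

The densities may be as narrow as we like. We write $\mathbb E$ for the average over couplings, $\tau$ for the normalized trace, $\tau_A$ for the normalized partial trace over $A$, and $\|X\|_2^2=\tau(X^\dagger X)$. The Gibbs state of $H_\Lambda$ is $\langle\cdot\rangle_\Lambda$, with weights $w_\alpha\propto e^{-\beta E_\alpha}$.

Let $O$ be a fixed operator on an interval $A\subset\Lambda$ of $n$ sites. Its matrix elements define a measure and a correlation function,
$$
\mu_\Lambda=\mathbb E\sum_{\alpha,\gamma}w_\alpha|O_{\gamma\alpha}|^2\,\delta_{E_\gamma-E_\alpha},\qquad
F_\Lambda(t)=\int e^{i\omega t}d\mu_\Lambda=\mathbb E\langle O^\dagger O(t)\rangle_\Lambda . \tag{3}
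$$
Under (1), the density of this measure at $\omega\ne0$ is $\Gamma=e^{\beta\omega/2}|f|^2$ in the thermodynamic limit [3]. We adopt this standard relation as the definition of $|f|^2$, with $\beta$ labelling the energy. Without (1), it is not evident that any limiting density exists.

Throughout, $|\beta|\le\beta_0$ for an arbitrary fixed $\beta_0\ge1$. Constants may depend on the ensemble, on $\beta_0$ and on displayed exponents, but never on $A$ or $\Lambda$. The symbol $O(n^{-\infty})$ means $O(n^{-r})$ for every $r$.

## III. Where does the envelope come from?

### A. Random eigenvectors

Write $H_\Lambda=H_A+H_B+H_I$, where $B=\Lambda\setminus A$ and $H_I$ contains the terms crossing the boundary of $A$. Let $\rho_A$ be the normalized eigenvalue distribution of $H_A$. For a typical normalized operator on $A$ and a large bath, the narrow-scrambling result of [4] becomes, after ensemble averaging,
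$$
\Gamma^{(0)}(\omega)=\mathbb E\,\frac{\int\rho_A(E+\omega)\rho_A(E)e^{-\beta E}dE}{\int\rho_A(E)e^{-\beta E}dE}. \tag{4}
$$
Its finite-width result applies where the bath density of states is flat, that is, at $\beta=0$. For a normalized scrambling profile $h$ it reads
$$
\Gamma^{(h)}=\mathbb E[\rho_A\star\rho_A]*[h\star h], \tag{5}
$$
where $\star$ is cross-correlation and $*$ is convolution.

Related random-matrix treatments appear in [5, 6], and Nation and Porras [5] showed that correlations between coefficients matter. Huang [7] recently organized such correlations into a multi-resolvent hierarchy, using a closure approximation and a smoothness postulate.

### B. Rigorous approaches

ETH bounds are theorems for mean-field random matrices [8], and spectral functions have been computed in dual-unitary circuits [9]. For general local Hamiltonians, the weight at high frequency is known to be exponentially small [10]. Such bounds do not produce a density, and rigorous work on operator dynamics takes its regularity as a hypothesis [11].

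The closest regularity theorem we know is that of Bellissard and Hislop [12]. It gives smooth correlation measures away from coinciding energies in the one-particle Anderson model at strong disorder. We know of no counterpart for general interacting chains.

Our starting point is that multiplying all couplings by one factor moves every nonzero frequency but changes no eigenvector. On $\ell$ sites, a factor $1+O(\ell^{-1/2})$ hardly changes the distribution of the couplings. Hence $\mu$ is smooth on the scale $|\omega|\ell^{-1/2}$. Sites farther away than $\ell$ only affect structure on the scale $\ell^{-1}$, which is much finer and has already been averaged out.

Several ingredients have precedents. Klopp [13] used dilation of random couplings in Wegner estimates, and Chatterjee [14] used rescalings of this size to bound fluctuations from below. Sums over increasing volumes were used for the one-particle density of states in [15]. Elgart and Klein [16] removed volume factors by restricting to a light cone.

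## IV. Smoothness through locality

### A. Two locality inputs

We use two known results, both uniform over nearest-neighbor chains with bounded terms. Let $X$ act on an interval $I\subset\Lambda'\subset\Lambda$, and let $d=\mathrm{dist}(I,\Lambda\setminus\Lambda')$. The Lieb–Robinson bound [17] compares the evolutions in the two volumes:
$$
\|X_\Lambda(t)-X_{\Lambda'}(t)\|\le C|I|\,\|X\|\,e^{v|t|-d}. \tag{6}
$$
The clustering theorem of Kimura and Kuwahara [18, Theorem 1], since strengthened in [19], does not require translation invariance. For $X$ and $Y$ on disjoint intervals at distance $d'$, it gives
$$
|\langle XY\rangle-\langle X\rangle\langle Y\rangle|\le C\|X\|\|Y\|e^{-c\sqrt{d'}}. \tag{7}
$$
Appendix A derives two consequences, valid in every sample:
$$
|\langle X\rangle_\Lambda-\langle X\rangle_{\Lambda'}|\le C\|X\|e^{-c\sqrt d}, \tag{8}
$$
$$
\sum_\alpha|\partial_\beta^jw_\alpha|\le C|\Lambda|^{j/2}. \tag{9}
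$$
For the rest of this section, $\|O\|\le1$.

### B. Rescaling a finite chain

**Lemma 1.** For all $j,k\ge0$ and $t\ne0$,
$$
|\partial_\beta^j\partial_t^kF_\Lambda(t)|\le C|\Lambda|^{(j+k)/2}|t|^{-k}. \tag{10}
$$

*Proof.* Let $p(J)=\prod_ap_a(J_a)$ be the joint density of the $M\le C|\Lambda|$ couplings, and let $p^\theta(J)=e^{-M\theta}p(e^{-\theta}J)$. We first show that
$$
\big\|\partial_\theta^kp^\theta|_{\theta=0}\big\|_{L^1}\le CM^{k/2}. \tag{11}
$$
The derivative equals $(\sum_a\mathcal D_a)^kp$, where $\mathcal D_ap_a=-(J_ap_a)'$. Define $s_a=\mathcal D_ap_a/p_a$. A nonnegative smooth function obeys $p_a'^2\le2\|p_a''\|_\infty p_a$. Thus $\mathcal D_ap_a$ vanishes wherever $p_a$ does, and $\mathbb Es_a^2<\infty$. Also $\mathbb Es_a=0$.

Expand the $k$th power. Fix the set $R$ of indices occurring at least twice, and their multiplicities $m_a$. The remaining $l\le k-2|R|$ indices occur once each. Up to a factor at most $k!$, these terms sum to
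$$
\prod_{a\in R}\mathcal D_a^{m_a}p_a\ \prod_{a\notin R}p_a\ \sum_{\substack{L\cap R=\emptyset\\|L|=l}}\ \prod_{a\in L}s_a .
$$
The monomials in the last sum are orthogonal random variables, so this expression has $L^1$ norm at most $CM^{l/2}$. There are at most $M^{|R|}$ sets $R$ of a given size, and $|R|+l/2\le k/2$. This proves (11).

Now let $G(J,\beta,t)=\langle O^\dagger O(t)\rangle_\Lambda$ in one sample. It depends only on $\beta J$ and $tJ$, so
$$
F_\Lambda(e^\theta t)=\int p^\theta(J)\,G(J,e^{-\theta}\beta,t)\,dJ .
$$
Apply $\partial_\beta^j\partial_\theta^k$ at $\theta=0$. On the right, every derivative acts on $p^\theta$ or on the temperature argument of $G$. By (9), $|\partial_\beta^iG|\le C|\Lambda|^{i/2}$ uniformly in $t$. Together with (11), this gives
$$
|\partial_\beta^j(t\partial_t)^kF_\Lambda|\le C|\Lambda|^{(j+k)/2}.
$$
Finally, $t^k\partial_t^k$ is a polynomial of degree $k$ in $t\partial_t$. ∎

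### C. Removing the volume

Let $\Lambda_\ell$ consist of the sites of $\Lambda$ within distance $\ell$ of $A$. Put $\Delta_\ell=F_{\Lambda_{2\ell}}-F_{\Lambda_\ell}$.

**Lemma 2.** For $\ell\ge n$ and $|t|\le\ell/(4v)$, every derivative $\partial_\beta^j\partial_t^k\Delta_\ell$ is $O(\ell^{-\infty})$.

*Proof.* Let $|t|\le\ell/(4v)+1$. By (6), we may replace $O(t)$ in both terms by its evolution in $\Lambda_{\ell/2}$, with error $C\ell e^{-\ell/4}$. Then (8) gives $|\Delta_\ell|\le Ce^{-c\sqrt\ell}$.

Every derivative of order $i$ in $(\beta,t)$ is $O(\ell^i)$, because both Hamiltonians have norm $O(\ell)$. The interpolation inequality $\|\Delta\|_{C^i}\le C\|\Delta\|_{C^0}^{1/2}\|\Delta\|_{C^{2i}}^{1/2}$ on unit squares completes the proof. ∎

**Theorem 1.** On $\omega\neq0$, the measure $\mu_\Lambda$ has a density $\Gamma_\Lambda$ that is jointly $C^\infty$ in $(\beta,\omega)$. For $\ell\ge n$ and $k>2m+j+2$,
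$$
\sup_{\omega\ne0}\Big|\partial_\beta^j\partial_\omega^m\big[\omega^k(\Gamma_\Lambda-\Gamma_{\Lambda_\ell})\big]\Big|\le C\ell^{\,m+1+(j-k)/2}. \tag{12}
$$
As $\Lambda$ increases to the line or a half-line, $\mu_\Lambda$ converges weakly to
$$
\mu=D\,\delta_0+\Gamma(\beta,\omega)\,d\omega .
$$
The function $\Gamma$, and hence $|f|^2$, is $C^\infty$ on $\mathbb R\times(\mathbb R\setminus\{0\})$. On this set $\Gamma_\Lambda\to\Gamma$ locally uniformly, with all derivatives.

*Proof.* By Lemma 1, Fourier inversion is valid for $k\ge2$:
$$
(i\omega)^k\Gamma_\Lambda(\omega)=\frac1{2\pi}\int e^{-i\omega t}\,\partial_t^kF_\Lambda(t)\,dt . \tag{13}
$$
For $k>m+1$ we may apply $\partial_\beta^j\partial_\omega^m$ under the integral, so $\Gamma_\Lambda$ is smooth at $\omega\neq0$. Using Lemma 2 for $|t|\le\ell/(4v)$ and Lemma 1 for larger times,
$$
\int|t|^m|\partial_\beta^j\partial_t^k\Delta_\ell|\,dt\le O(\ell^{-\infty})+C\ell^{(j+k)/2}\int_{\ell/(4v)}^\infty t^{m-k}dt\le C\ell^{\,m+1+(j-k)/2}.
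$$
The exponent is negative. Summing over $\ell,2\ell,4\ell,\dots$ proves (12).

Along an increasing sequence of volumes, each $\Lambda_\ell$ is eventually constant. Hence (12) makes $\Gamma_\Lambda$ Cauchy with all derivatives on compact sets avoiding $\omega=0$. Likewise, Lemma 2 makes $F_\Lambda$ converge locally uniformly with all derivatives, so $\mu_\Lambda$ converges weakly. Away from the origin the limit must have density $\Gamma$. ∎

In particular,
$$
|\Gamma_\Lambda-\Gamma|\le C\ell\,(\omega^2\ell)^{-k/2}
$$
once $\Lambda$ contains every site of the infinite chain within distance $\ell\ge n$ of $A$. No binning in frequency is involved. The Riemann–Lebesgue lemma also shows that the limiting correlation function tends to $D$ as $t\to\infty$, without a time average.

We will need one further consequence. Take $\ell=n+4v|t|$, apply Lemma 1 to $\Lambda_\ell$, and sum Lemma 2 over the larger scales. Uniformly in $\Lambda$, this gives
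$$
|\partial_t^kF_\Lambda(t)|\le C\left(\frac{\sqrt{n+|t|}}{|t|}\right)^k. \tag{14}
$$

## V. Scrambling formulas without an ansatz

### A. Typical operators

Let $O=UO_0U^\dagger$, with $U$ Haar distributed on $A$ and $O_0$ Hermitian, traceless and normalized by $\tau(O_0^2)=1$. The Haar average of $OXO$ is $(q^{2n}\tau_A(X)-X)/(q^{2n}-1)$. The average of $F_\Lambda$ is therefore $(q^{2n}\,\mathbb EK-1)/(q^{2n}-1)$, where
$$
K(t)=\big\langle\tau_A(e^{iH_\Lambda t})\,e^{-iH_\Lambda t}\big\rangle_\Lambda . \tag{15}
$$
At $\beta=0$ this is the partial spectral form factor of [20].

The function $K$ is also the average of $\langle W^\dagger W(t)\rangle_\Lambda$ over an orthogonal basis of unitaries $W$ on $A$. Theorem 1 and (14) thus apply to $\mathbb EK$. We call the resulting density $\Gamma^A$. The Haar average of $\Gamma_\Lambda$ is exactly $\Gamma^A/(1-q^{-2n})$.

For $\Lambda=A$, equation (15) reduces to
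$$
K^{(0)}(t)=\tau(e^{iH_At})\langle e^{-iH_At}\rangle_A ,
$$
whose average is the Fourier transform of (4). That probability distribution has variance $O(n)$ (appendix A), so errors should be compared with the height $n^{-1/2}$.

To state the result at $\beta=0$, let $\mathcal G$ be the centered Gaussian density of variance $2\Sigma^2$, where $\Sigma^2=\mathbb E\tau(H_A^2)\asymp n$. Put $u=H_A+H_I$ and $\kappa_4(X)=\tau(X^4)-3\tau(X^2)^2$, and define
$$
\begin{aligned}
\sigma^2&=\tau(H_I^2),\\
\lambda&=2[\kappa_4(u)-\kappa_4(H_A)]+2\|[H_B,H_I]\|_2^2+6\|\tau_A(u^2)-\tau(u^2)\|_2^2,\\
\sigma_S^2&=\mathbb E\sigma^2,\qquad \kappa=\mathbb E\lambda+12\,\mathrm{Var}(\sigma^2).
\end{aligned} \tag{16}
$$
These quantities stay bounded as $n$ grows (appendix B).

A *profile* will mean a fixed probability density $h$ with finite sixth moment and $|\hat h(t)|\le C(1+|t|)^{-2}$. The exponential profile of [4] is an example. We denote its variance by $\sigma_h^2$ and its fourth cumulant by $\kappa_4(h)$. Constants below may depend on $h$.

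**Theorem 2.** Fix $0<\epsilon<1/2$. The following hold as $n\to\infty$, uniformly in $\Lambda\supset A$ and in $|\omega|\ge n^{-1/2+\epsilon}$.

(a) At every $\beta$,
$$
\Gamma^A=\Gamma^{(0)}+O(n^{-1+\epsilon}). \tag{17}
$$

(b) At $\beta=0$, we have $\Gamma^{(0)}=\mathcal G+O(n^{-1+\epsilon})$, and for every profile,
$$
\Gamma^A=\Gamma^{(h)}+(\sigma_S^2-\sigma_h^2)\,\mathcal G''+O(n^{-2+\epsilon}). \tag{18}
$$
If $\sigma_h=\sigma_S$, then
$$
\Gamma^A=\Gamma^{(h)}+\frac{\kappa-2\kappa_4(h)}{24}\,\mathcal G''''+O(n^{-3+\epsilon}). \tag{19}
$$

(c) The same estimates hold at all $\omega$, including zero, after the underlying measures are convolved with a Gaussian of width at least $n^{-1+\epsilon}$.

The functions $\mathcal G''$ and $\mathcal G''''$ have heights of order $n^{-3/2}$ and $n^{-5/2}$. Thus (18) identifies the correct scrambling width as the root mean square of $H_I$, which can differ greatly from its operator norm. With that width, the error of (5) relative to the height of the curve is of order exactly $n^{-2}$, unless $\kappa=2\kappa_4(h)$.

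The proof treats three ranges of time. Put
$$
\delta=\epsilon/10,\qquad t_1=n^{-1/2+\delta},\qquad T=n^{1-\delta}.
$$

### B. Late times

Let $\chi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. In (13), split $\mathbb EK$ using $\chi(t/T)$. By (14), for $k>2$,
$$
\int\big|\partial_t^k[(1-\chi(t/T))\,\mathbb EK]\big|\,dt\le Cn\,(\sqrt n/T)^k .
$$
After division by $|\omega|^k$, this is at most $Cn^{1-k(\epsilon-\delta)}$. Since $k$ is arbitrary,
$$
\Gamma^A(\omega)=\frac1{2\pi}\int\chi(t/T)\,\mathbb EK(t)\,e^{-i\omega t}dt+O(n^{-\infty}). \tag{20}
$$

### C. Intermediate times

**Lemma 3.** For $t_1\le|t|\le2T$, we have $\mathbb E|K(t)|=O(n^{-\infty})$.

*Proof.* We first exclude revivals of a single site. Let $k_*(t)$ be $\mathbb EK(t)$ for one site of the infinite line at $\beta=0$, and let $\Gamma_*$ be its density. Theorem 1 gives
$$
1-k_*(t)=\int(1-\cos\omega t)\,\Gamma_*(\omega)\,d\omega .
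$$
The density $\Gamma_*$ is not identically zero, because $-k_*''(0)=2\mathbb E\tau(u_*^2)>0$, where $u_*$ is the sum of the terms touching the site. The integral is therefore positive for $t\neq0$. It tends to $\int\Gamma_*>0$ at infinity, and is at least $ct^2$ near zero. Hence
$$
k_*(t)\le1-c\min(t^2,1). \tag{21}
$$

Next we multiply this loss over many sites. Write $V=e^{iH_\Lambda t}$, so that $|K|\le\|\tau_A(V)\|$ at any temperature. Attach an ancilla to each $x\in A$. Let $\Pi_x$ project onto the maximally entangled state of that pair, and let $\Phi$ be the product of these states. For any unit vector $\psi$ on $B$,
$$
\|\tau_A(V)\psi\|^2=\Big\langle\Phi\otimes\psi\,\Big|\prod_{x\in A}V^\dagger\Pi_xV\,\Big|\,\Phi\otimes\psi\Big\rangle .
$$

Put $b=\lceil v|t|+\log^2n\rceil$, and place $m=\lfloor n/(2b+1)\rfloor$ disjoint blocks of $2b+1$ sites in $A$. The factors above are commuting projections, so keeping only those at block centers gives an upper bound. By (6), applied with the ancillas included in the sites, we may replace $V$ in each remaining factor by the evolution $V_x$ of its own block. The total error is $O(n^{-\infty})$. The expectation then factorizes and no longer depends on $\psi$:
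$$
\|\tau_A(V)\|^2\le\prod_{\text{centers }x}\|\tau_x(V_x)\|_2^2+O(n^{-\infty}).
$$
The factors are independent, and by (6) each has mean $k_*(t)+O(n^{-\infty})$. By (21), the mean of the product is at most $\exp[-cm\min(t^2,1)]$. In the stated range, $m\min(t^2,1)\ge cn^\delta/\log^2n$. The Cauchy–Schwarz inequality finishes the proof. ∎

Combining the lemma with (20) gives
$$
\Gamma^A(\omega)=\frac1{2\pi}\int_{-t_1}^{t_1}\mathbb EK(t)\,e^{-i\omega t}dt+O(n^{-\infty}). \tag{22}
$$
Taking $\Lambda=A$ gives the same representation for $\Gamma^{(0)}$.

It also holds for $\Gamma^{(h)}$, with integrand $|\hat h|^2\,\mathbb EK^{(0)}$ and error $O(T^{-3})$. Indeed, Lemma 3 controls $t_1\le|t|\le T$, and the decay of $\hat h$ controls $|t|>T$.

### D. Early times

*Proof of Theorem 2(a).* Removing $H_I$ from the evolution in $\langle W^\dagger W(t)\rangle_\Lambda$ costs at most $2|t|\|H_I\|$. Averaging over $W$ gives
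$$
K(t)=\tau(e^{iH_At})\langle e^{-iH_At}\rangle_\Lambda+O(|t|).
$$
In the second factor, trim $\lceil n^\delta\rceil$ sites from each end of $A$, at cost $O(|t|n^\delta)$. Use (8) to replace the state by $\langle\cdot\rangle_A$, and then restore the trimmed terms. This yields
$$
|K-K^{(0)}|\le C|t|n^\delta+O(n^{-\infty}).
$$
Inserting this in (22) gives an error $O(n^{-1+3\delta})$.

*Proof of (b).* Appendix B shows that, for $|t|$ below a fixed constant and uniformly in the sample,
$$
K=K^{(0)}\exp\!\Big[-\sigma^2t^2+\frac{\lambda t^4}{24}+O(t^6)\Big],\qquad
K^{(0)}=\exp\!\big[-\tau(H_A^2)t^2+O(nt^4)\big]. \tag{23}
$$
Terms of (2) with different supports are orthogonal, so $\tau(H_A^2)$ is a sum of $O(n)$ independent bounded variables. For $|t|\le t_1$ it follows that
$$
\mathbb E\big|K^{(0)}-e^{-\Sigma^2t^2}\big|\le C(\sqrt n\,t^2+nt^4)\le Cn^{-1/2+2\delta}. \tag{24}
$$
With (22), this proves $\Gamma^{(0)}=\mathcal G+O(n^{-1+3\delta})$.

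For the profile we have
$$
|\hat h|^2=1-\sigma_h^2t^2+\frac{2\kappa_4(h)+12\sigma_h^4}{24}\,t^4+O(t^6).
$$
The variables $\sigma^2$ and $K^{(0)}$ involve disjoint sets of couplings and are independent. Therefore
$$
\begin{aligned}
\mathbb EK-|\hat h|^2\,\mathbb EK^{(0)}={}&-(\sigma_S^2-\sigma_h^2)\,t^2\,\mathbb EK^{(0)}\\
&+\frac{t^4}{24}\,\mathbb E\big[K^{(0)}\big(\lambda+12\sigma^4-2\kappa_4(h)-12\sigma_h^4\big)\big]+O(t^6).
\end{aligned}
$$
Use (24) to replace $K^{(0)}$ by $e^{-\Sigma^2t^2}$, and integrate as in (22). The Gaussian integrals extend to the whole line at cost $O(n^{-\infty})$. The quadratic term gives (18), with total error $O(n^{-2+5\delta})$. If $\sigma_h=\sigma_S$, that term vanishes identically, and the quartic term gives (19), with total error $O(n^{-3+7\delta})$.

*Proof of (c).* Convolution multiplies every Fourier transform by a Gaussian bounded by one, whose integral over $|t|>T$ is $O(n^{-\infty})$. This replaces subsection B, the only step that restricted $\omega$. ∎

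### E. Individual operators and the entropic factor

The Haar average can be dropped if $\|O_0\|$ stays bounded. The map $U\mapsto F_\Lambda(t)$ is Lipschitz in the unnormalized Hilbert–Schmidt norm, with constant $4\|O_0\|^2$. Concentration of Haar measure [21] bounds its standard deviation by $Cq^{-n/2}$. Since the argument for (20) applies to each $O$ separately, the Haar mean of
$$
\sup_{|\omega|\ge n^{-1/2+\epsilon}}|\Gamma_\Lambda-\Gamma^A|
$$
is $O(n^{-\infty})$. Equations (17)–(19) thus hold for a single operator with probability $1-O(n^{-\infty})$.

We can also recover the suppression factor in (1). Fix any local $O$ and let $N=|\Lambda|$. Draw a sample and a uniformly random pair of eigenstates. Their frequency has density $\Gamma^{(0)}$, evaluated at $\beta=0$ with the whole chain as subsystem. The same distribution weighted by $|O_{\gamma\alpha}|^2$ has density $q^{-N}\Gamma_\Lambda$. Taking the ratio and using Theorems 1 and 2(b), we find for each fixed $\omega\neq0$
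$$
\mathbb E\big[\,|O_{\gamma\alpha}|^2\ \big|\ E_\gamma-E_\alpha=\omega\,\big]=\frac{\sqrt{4\pi\,\mathbb E\tau(H_\Lambda^2)}}{q^N}\,\big[\Gamma(0,\omega)+o(1)\big]. \tag{25}
$$
This is the ETH scaling of the mean squared matrix element at infinite temperature, at a sharp frequency.

## VI. Analytical illustrations

### A. The chaotic Ising chain

Take
$$
H=\sum_x\big(J_xZ_xZ_{x+1}+g_xX_x+m_xZ_x\big).
$$
As in [4], let $A$ be an end segment, with $H_I=JZ_0Z_1$ and $0\in A$. The Pauli algebra gives $\sigma^2=J^2$ and
$$
\begin{aligned}
\kappa_4(u)-\kappa_4(H_A)&=-2J^4-4J^2g_0^2,\\
\|[H_B,H_I]\|_2^2&=4J^2g_1^2,\\
\tau_A(u^2)-\tau(u^2)&=2Jm_0Z_1 .
\end{aligned}
$$
The transverse fields cancel on averaging, leaving
$$
\sigma_S^2=\mathbb EJ^2,\qquad \kappa=24\,\mathbb EJ^2\,\mathbb Em^2-4\,\mathbb EJ^4+12\,\mathrm{Var}(J^2).
$$
As the disorder narrows around the values $(J,g,m)=(1,1.05,0.5)$ of [4], we get $\sigma_S\to1$ and $\kappa\to2$. The first value is close to the width of about $0.96$ reported there. The exponential profile has $\kappa_4(h)=3\sigma_S^4$, so the coefficient of $\mathcal G''''$ in (19) tends to $-1/6$.

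Matching the true scrambling profile does not remove the correction. Let $H_0=H_A+H_B$, and weight each difference between an eigenvalue of $H$ and one of $H_0$ by the squared overlap of the eigenstates. The resulting distribution has mean zero, variance $\sigma^2$, and fourth moment
$$
\sum_{j=0}^4(-1)^j\binom4j\tau(H^{4-j}H_0^j)=\tau(H_I^4)+\|[H_0,H_I]\|_2^2=J^4+4J^2(g_0^2+g_1^2).
$$
A profile with the ensemble averages of these moments has $2\kappa_4(h)\to13.64$, whereas $\kappa\to2$. The assumption of independent coefficients therefore fails at relative order $n^{-2}$.

### B. The peak at zero frequency

Theorem 2 confines any peak of height comparable to the curve to $|\omega|<n^{-1/2+\epsilon}$. It also makes such a peak invisible at resolution $n^{-1+\epsilon}$. This is consistent with the weakening of the peak with subsystem size seen in [4].

Nevertheless, zero frequency cannot be included in Theorem 1. We show this with a Mazur-type bound [22], using the weak links familiar from Griffiths physics [23].

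**Theorem 3.** Suppose each bond carries one two-site term, whose density satisfies $p_a(0)>0$. Let $\beta=0$, and let $O$ be Hermitian and traceless. Then, for all sufficiently small $\eta>0$,
$$
\int\frac{\eta}{\omega^2+\eta^2}\,d\mu(\omega)\ge c\,\eta^{-1/3}\;\mathbb E\big[\tau(OH_A)^2\big]. \tag{26}
$$
If the last factor is nonzero, either $D>0$ or $\Gamma$ is unbounded near zero.

*Proof.* Let $\ell=\lceil\eta^{-2/3}\rceil\ge n$. With probability bounded below, each side of $A$ has either a bond with $|J|\le1/\ell$ or an end of the chain within distance $\ell$. This event is independent of the couplings inside $A$.

On this event, let $Q$ be the Hamiltonian of the enclosed interval. Then
$$
\tau(OQ)=\tau(OH_A),\qquad\|Q\|_2^2\le C\ell,\qquad\|[H_\Lambda,Q]\|_2\le C/\ell .
$$
Let $\nu$ be the measure in (3) before averaging. The Cauchy–Schwarz inequality in the energy basis gives
$$
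\tau(OQ)^2\le\big(\|[H_\Lambda,Q]\|_2^2+\eta^2\|Q\|_2^2\big)\int\frac{d\nu}{\omega^2+\eta^2}\le C\eta^{4/3}\int\frac{d\nu}{\omega^2+\eta^2}.
$$
Averaging and taking the infinite-volume limit proves (26). If $D=0$ and $\Gamma$ were bounded near zero, its left side would stay bounded as $\eta\to0$. ∎

For typical operators, the last factor in (26) averages to $\Sigma^2/(q^{2n}-1)$. The singularity is thus present for every $n\ge2$, although its guaranteed strength falls exponentially with $n$.

## VII. Discussion and future directions

For the chains (2), smoothness of the averaged ETH envelope follows from locality and an arbitrarily small uncertainty in the couplings. The formulas of [4] become controlled asymptotics, with a definite width and a computable correction. The ensemble average also describes a single infinite sample: by the ergodic theorem, averaging that sample's spectral measure over the position of $A$ almost surely yields $\mu$.

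The results concern mean squared matrix elements. They do not establish the diagonal ETH or Gaussian statistics for $R_{\gamma\alpha}$, and they apply equally to chains that do not thermalize. Agreement of ensemble-averaged data with (4) or (5) at large $n$ is therefore not in itself evidence of chaos.

Our constants are not uniform as the disorder vanishes, so we make no claim about the perfectly clean chain. Some assumption on the couplings is unavoidable at this generality. For $H=\sum_xm_xZ_x$, $O=X_0$ and $\beta=0$, the measure $\mu$ is the symmetrized law of $2m_0$, which need not be smooth or even have a density.

Two problems seem particularly natural. One is to prove a zero-frequency singularity when the bonds are bounded away from zero. The other is to treat two dimensions. There a light cone contains of order $t^2$ couplings, and the two frequency scales compared in section III become of the same order in $t$.

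## Appendix A: Static estimates

*Proof of (8).* The case $\beta=0$ is trivial. Otherwise, switch off the at most two bonds joining $\Lambda'$ to its complement, one at a time. For a bond term $V$ with coefficient $s\in[0,1]$, quantum belief propagation [24] gives
$$
\partial_s\langle X\rangle=-\frac\beta2\big(\langle\Psi X+X\Psi\rangle-2\langle\Psi\rangle\langle X\rangle\big),\qquad
\Psi=\int\frac{2}{\pi|\beta|}\log\coth\!\Big(\frac{\pi|t|}{2|\beta|}\Big)V(t)\,dt .
$$
The kernel is a probability density with exponential tails. By (6), $\Psi$ is within $Ce^{-cd}$ of a bounded operator supported within distance $d/2$ of the bond. Apply (7) and integrate over $s$.

*Proof of (9).* We use the largest-gap argument for weakly dependent sums [25]. Write $H-\langle H\rangle=\sum_x\xi_x$, with $\xi_x$ bounded, centered and supported on $\{x,x+1\}$. Put
$$
B_r=\sum_{x_1,\dots,x_r}|\langle\xi_{x_1}\cdots\xi_{x_r}\rangle| .
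$$
At most $C|\Lambda|(d+1)^{r-1}$ tuples have largest gap $d$ when sorted. For $d\ge2$, factors on opposite sides of that gap commute, and (7) factorizes the expectation up to $Ce^{-c\sqrt d}$. Hence
$$
B_r\le C|\Lambda|+\sum_{i=1}^{r-1}\binom riB_iB_{r-i}.
$$
Since $B_1=0$, induction gives $B_r\le C|\Lambda|^{r/2}$.

With $e_\alpha=E_\alpha-\langle H\rangle$, we have
$$
w_\alpha(\beta+s)=\frac{w_\alpha e^{-se_\alpha}}{\sum_\gamma w_\gamma e^{-se_\gamma}} .
$$
Differentiating at $s=0$ and using Hölder's inequality,
$$
\sum_\alpha|\partial_\beta^jw_\alpha|\le C\sum_\alpha w_\alpha|e_\alpha|^j\le CB_{2j}^{1/2}\le C|\Lambda|^{j/2}.
$$

*The variance of (4).* Within one sample the variance is $O(n)$, by the bound on $B_2$, and the mean is $-\langle H_A\rangle_A$. The derivative $\partial_{J_a}\langle H_A\rangle_A=\partial_\beta(\beta\langle P_a\rangle_A)$ is bounded, by (7). The Efron–Stein inequality then bounds the variance of the mean by $Cn$.

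## Appendix B: The short-time expansion

Set $\beta=0$. For a set $Y$ of terms, let $K_Y$ be (15) with only those terms in the Hamiltonian. Define
$$
z(Y)=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}K_{Y'},\qquad\text{so that}\qquad K=\sum_Yz(Y).
$$
Both $K_Y$ and $z(Y)$ factorize over sets with disjoint supports. The weight $z(Y)$ collects the Taylor terms that contain every member of $Y$ and no other term. Thus $|z(Y)|\le(e^{C|t|}-1)^{|Y|}$ for complex $t$.

This represents $K$ as a polymer partition function on a graph of bounded degree. For $|t|\le t_0$, a sufficiently small constant, the Kotecký–Preiss theorem [26] expresses $\log K$ as an analytic, absolutely convergent sum over clusters. The clusters containing any given term contribute at most a constant in absolute value.

The clusters containing no term of $H_I$ sum to the logarithm for $H_A+H_B$, which is $\log K^{(0)}$. Applying the expansion also to $A$ alone, we obtain
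$$
|\log K-\log K^{(0)}|\le C,\qquad|\log K^{(0)}|\le Cn\qquad(|t|\le t_0).
$$
Both functions are even in $t$. Cauchy's estimates give the remainders in (23) and show that the Taylor coefficients of $\log K-\log K^{(0)}$ are bounded.

It remains to identify these coefficients. Write $b=H_B$, $H=b+u$ and $y=\tau_A(u^2)$. Since $\tau_A(u)=0$, we have $\tau_A(H)=b$ and $\tau_A(H^2)=b^2+y$. In the expansion $K=1-M_2t^2/2+M_4t^4/24+\cdots$, therefore,
$$
M_2=2\tau(u^2),\qquad M_4=2\tau(H^4)-8\tau(bH^3)+6\tau\big((b^2+y)^2\big).
$$
The three traces are
$$
\begin{aligned}
\tau(H^4)&=\tau(b^4)+4\tau(b^2u^2)+2\tau(bubu)+4\tau(bu^3)+\tau(u^4),\\
\tau(bH^3)&=\tau(b^4)+2\tau(b^2u^2)+\tau(bubu)+\tau(bu^3),\\
\tau\big((b^2+y)^2\big)&=\tau(b^4)+2\tau(b^2u^2)+\tau(y^2).
\end{aligned}
$$
Hence
$$
M_4-3M_2^2=2\kappa_4(u)+2\|[b,u]\|_2^2+6\|y-\tau(y)\|_2^2 .
$$
Subtracting the values at $H_I=0$ leaves a second cumulant $2\sigma^2$ and a fourth cumulant $\lambda$. This proves (23).
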